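# One hyperbolic space for all sublinearly Morse boundaries, and the sharp threshold for the curtain model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vest proved that the $\kappa$-Morse boundary of a proper CAT(0) space injects continuously into the boundary of its curtain model when $\kappa^4$ is sublinear. We construct a single isometry-invariant hyperbolic metric for which this holds for every sublinear $\kappa$. This metric also recognises $\kappa$-Morse geodesic rays with no loss in $\kappa$. The construction applies to Busemann spaces, injective spaces and hierarchically hyperbolic groups as well. For the curtain model itself, we determine exactly which $\kappa$ work. With Vest's weights the condition is $\int^\infty\kappa^{-3}=\infty$, and one CAT(0) group witnesses all failures.

## 1. Introduction

### Conventions

Let $(X,d)$ be a geodesic space with basepoint $o$, and put $|x|=d(o,x)$. Balls are closed. A *sublinear function* is a concave nondecreasing $\kappa:[0,\infty)\to[1,\infty)$ with $\kappa(t)/t\to0$. It satisfies $\kappa(ct)\le c\kappa(t)$ for $c\ge1$.

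A *$q$-path*, for $q\ge1$, is a 1-Lipschitz path $p$ with $|s-t|\le q\,d(p(s),p(t))+q$. Every quasi-geodesic is uniformly Hausdorff-close to such a path with the same endpoints. A *ray* is a $q$-path $b:[0,\infty)\to X$ starting at $o$, for some $q$. Put
$$\mathcal N_\kappa(b,M)=\{x: d(x,b)\le M\kappa(|x|)\}.$$
The ray $b$ is *$\kappa$-Morse* if for each $Q$ there is $M$ such that all $Q$-paths with endpoints on $b$ lie in $\mathcal N_\kappa(b,M)$. Two rays *$\kappa$-fellow travel* if each lies in such a neighbourhood of the other. The fellow-travelling classes of $\kappa$-Morse rays form $\partial_\kappa X$.

For proper $X$, Qing–Rafi–Tiozzo [QR, QRT] topologise this boundary. Their general definition of $\kappa$-Morse implies the one above [DZ, Theorem 2.7], and agrees with it in CAT(0) spaces [QR, Theorem 3.8]. Statements about the *sublinearly Morse topology* refer to their space.

Following [DZ], $b$ has a *$\kappa$-persistent shadow* in a metric $D$ on $X$ if, for some $C$,
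$$D(b(s),b(t))\ge \frac{t-s}{C\kappa(t)}-C\qquad\text{for all } s\le t.$$
Hyperbolicity means the four-point condition. The hyperbolic metrics in our theorems are roughly geodesic.

### Previous results

- Petyt–Spriano–Zalloum [PSZ] defined the *curtain model* of a CAT(0) space, a hyperbolic metric $D_\lambda=\sum_L\lambda_Ld_L$ depending on weights $\lambda_L$.
- For $\lambda_L=L^{-3}$, $X$ proper and **$\kappa^4$ sublinear**, Vest [V, Theorem A] obtained an equivariant continuous injection $\partial_\kappa X\to\partial(X,D_\lambda)$, which is an embedding for the cone topology. He also showed that $\kappa$-Morse implies $\kappa^4$-persistent, and that $\kappa$-persistent implies $\kappa^2$-Morse, when these powers are sublinear [V, Theorem D].
- Injections for all $\kappa$ are known given a hierarchical structure. This covers cube complexes with factor systems [IMZ] and proper hierarchically hyperbolic spaces with unbounded products [DZ]. In [DZ], a $\kappa$-Morse ray is shown to have a $\kappa^p$-persistent shadow, with $p$ depending on the space.
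- For $\kappa\equiv1$, Zbinden [Z] and Petyt–Zalloum [PZ] built hyperbolic spaces recognising all strongly contracting geodesics. Druţu–Spriano–Zbinden [DSZ] built spaces recognising Morse paths in navigable path systems.

To my knowledge, Vest's restriction on $\kappa$ had not been removed for any hyperbolic model of general CAT(0) spaces, or even of general CAT(0) groups.

### New results

Navigable path systems are defined in §2. In CAT(0), Busemann and injective spaces one can take $\mathcal P$ to be all geodesics. Then every isometry preserves $\mathcal P$, and $\mathcal P$-rays are geodesic rays.

**Theorem A.** *Let $X$ be a geodesic space with a navigable path system $\mathcal P$. There is a roughly geodesic, $15$-hyperbolic metric $\rho\le d+1$ on $X$, invariant under all isometries preserving $\mathcal P$, such that the following hold for **every** sublinear $\kappa$.*

1. *Every $\kappa$-Morse ray has a $\kappa$-persistent shadow in $\rho$. Conversely, every $\mathcal P$-ray with a $\kappa$-persistent shadow is $\kappa$-Morse.*
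2. *Every $\kappa$-Morse ray converges to a point of $\partial(X,\rho)$. This defines an equivariant injection $\varphi:\bigcup_\kappa\partial_\kappa X\to\partial(X,\rho)$.*
3. *If $X$ is proper, $\varphi$ is continuous on $\partial_\kappa X$ with the sublinearly Morse topology.*
4. *If $X$ is CAT(0) and $\mathcal P$ consists of its geodesics, $\varphi$ is a topological embedding of the set of all sublinearly Morse geodesic rays with the cone topology.*

The second theorem shows that a change of model is necessary. We allow all weights $\lambda_L>0$ with $\sum L\lambda_L<\infty$, which includes those of [PSZ] and [V]. Put $\Lambda(r)=\sum_{L\ge r}\lambda_L$.

**Theorem B.** *There is a locally finite CAT(0) square complex $Z$, with a proper cocompact group action, such that the following are equivalent for all weights $\lambda$ and all sublinear $\kappa$.*

1. *For every $c\ge1$,*
$$\int_0^\infty\frac{\Lambda(c\kappa(t))}{\kappa(t)}\,dt=\infty.$$
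2. *For every proper CAT(0) space $X$, taking limits of rays defines an equivariant continuous injection $\partial_\kappa X\to\partial(X,D_\lambda)$, which is an embedding for the cone topology.*
3. *Every $\kappa$-Morse geodesic ray in $Z$ is unbounded in $D_\lambda$.*

For Vest's weights $\Lambda(r)\asymp r^{-2}$, so the condition is
$$\int^\infty\kappa(t)^{-3}\,dt=\infty.$$
Thus his conclusion holds for $\kappa(t)=(1+t)^a$ exactly when $a\le1/3$. His hypothesis was $a<1/4$.

For $\kappa(t)=\sqrt{1+t}$ and $c=1$, the integral is at most $2\sum L\lambda_L$. So no choice of weights works for this $\kappa$, even for CAT(0) groups.

**Sources of ideas.** Measuring distance by chains of walls comes from Genevois [G] and [PSZ]. Using bottlenecks at every scale comes from [Z]. Our navigability condition is modelled on [DSZ], and no novelty is claimed for §2. The complex $Z$ is inspired by Shepherd's use of Wise's anti-tori [S].

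## 2. Navigable path systems

Fix $A\ge1$. A *path system* $\mathcal P$ is a family of $A$-paths on compact intervals that is closed under subpaths and reversal and joins every pair of points. It includes the constant paths. A *$\mathcal P$-ray* is a ray whose compact subpaths belong to $\mathcal P$.

We call $\mathcal P$ *navigable* if for every $n$ there is $J\ge1$ with the following property.

> Let $J\le r\le\ell$. If $x,y\in B(m,\ell)$ are joined by a concatenation of $n$ $\mathcal P$-paths missing $B(m,r)$, then they are joined by a path of length at most $J\ell$ missing $B(m,r/J)$.

**Lemma 2.1.**

(a) *Suppose any two $\mathcal P$-paths with the same initial point, and terminal points at distance at most $1$, have Hausdorff distance at most $A$. Then $\mathcal P$ is navigable. This covers the geodesics of CAT(0) and Busemann spaces.*

(b) *The geodesics of an injective metric space form a navigable system.*

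(c) *Navigable systems pull back under quasi-isometries of geodesic spaces, equivariantly if the quasi-isometry is equivariant.*

*Proof.* (a) By induction on $n$, we find a path of length $O_{n,A}(\ell)$ missing $B(m,r)$ whenever $1\le r\le\ell$. For $n=1$ the given path works.

For $n=2$, the two paths $p_1,p_2$ have Hausdorff distance at most $3A\ell$. If $p_1\subset B(m,5A\ell)$, both have length $O(\ell)$. Otherwise choose $z\in p_1$ with $d(z,m)=5A\ell$, and $z'\in p_2$ with $d(z,z')\le3A\ell$. Shortcut along a geodesic $[z,z']$, which misses $B(m,r)$.

For $n\ge3$, let $p_1$ run from $x$ to $v$ and $p_2$ from $v$ to $w$. Choose $v=v_0,\dots,v_k=x$ on $p_1$ with consecutive distances at most $1$. Choose $\mathcal P$-paths $\sigma_j$ from $v_j$ to $w$, with $\sigma_0=p_2$. Take the first $\sigma_j$ that meets $B(m,\ell+A)$, say at $z$. It misses $B(m,r)$, because either $j=0$ or it lies within $A$ of $\sigma_{j-1}$. Outside $B(m,r)$, we can now join $x$ to $z$ by two $\mathcal P$-paths and $z$ to $y$ by $n-1$. Apply induction to both.

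(b) In an injective space, balls $B(x_i,r_i)$ with $d(x_i,x_j)\le r_i+r_j$ have a nonempty intersection. This intersection is injective, hence geodesic. For $z\notin B(m,r)$ put
$$\Pi(z)=B(m,r/2)\cap B(z,d(m,z)-r/2).$$
This is a nonempty geodesic subspace, of diameter at most $r$, of the sphere of radius $r/2$ about $m$. Moreover, $\Pi(z)$ meets $\Pi(z')$ whenever the Gromov product $(z\cdot z')_m$ is at least $r/2$.

If a geodesic $[u,v]$ misses $B(m,r)$, then for $z\in[u,v]$,
$$(u\cdot z)_m+(z\cdot v)_m=d(m,z)+(u\cdot v)_m>r.$$
By continuity some $z$ makes the two summands equal. Hence $\Pi(x)$ and $\Pi(y)$ are linked by a sequence of $2n+1$ such sets, with consecutive ones intersecting. Add geodesics from $x$ to $\Pi(x)$ and from $y$ to $\Pi(y)$. This gives a path of length at most $(2n+3)\ell$ staying at distance at least $r/2$ from $m$.

(c) Let $f:Y\to X$ be a quasi-isometry. Let $\mathcal P'$ consist of the $A'$-paths $p$ in $Y$ such that $f\circ p$ is pointwise $A'$-close to a continuous monotone reparametrisation of a $\mathcal P$-path. This family is closed under subpaths and reversal. For large $A'$ it joins all pairs of points: apply a quasi-inverse to a $\mathcal P$-path at unit time intervals, and interpolate by geodesics.

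The image of a concatenation of $n$ $\mathcal P'$-paths is uniformly Hausdorff-close to a concatenation of $2n+1$ $\mathcal P$-paths with the same endpoints. Apply navigability in $X$, and pull the resulting path back by the same interpolation. For large $r$, radii and length bounds change by bounded factors. ∎

Hierarchically hyperbolic groups act properly and coboundedly on injective spaces [HHP]. So their Cayley graphs carry invariant navigable systems.

## 3. The neck metric

In this section $\mathcal P$ is any path system.

A *neck* $g$ consists of a ball $B_g=B(m_g,r_g)$ with $r_g\ge1$ and two disjoint *sides*
$$g^-,g^+\subset X\setminus B(m_g,3Ar_g),$$
such that every $\mathcal P$-path from $g^-$ to $g^+$ meets $B_g$.

Write $g<h$ if $g^+\cup h^-=X$. Then $g^-\subset h^-$ and $h^+\subset g^+$, and $<$ is a strict partial order. A *chain* is a sequence $g_1<g_2<\cdots$. We will constantly use the implications
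$$z\notin g_i^+\Rightarrow z\in g_{i+1}^-,\qquad z\notin g_{i+1}^-\Rightarrow z\in g_i^+.$$
In particular, for each point, at most one neck of a chain has that point on neither side.

A chain $g_1<\dots<g_n$ *separates* $S$ from $T$ if $S\subset g_1^-$ and $T\subset g_n^+$. Let $N(S|T)$ be the supremum of the lengths of such chains. It is symmetric in $S,T$. We write $N(x|yz)$ for $N(\{x\}|\{y,z\})$, and so on. Splitting a chain at a point $z$ gives
$$N(S|T)\le N(S|Tz)+N(Sz|T)+1.\tag{1}$$
Define
$$\rho(x,y)=1+N(x|y)\quad(x\ne y),\qquad \rho(x,x)=0.$$

**Lemma 3.1.**

(a) *If $x,y$ are on opposite sides of $g$, then $d(x,y)>3r_g$ and $d(x,m_g)\le2A\,d(x,y)$.*

(b) *A $\mathcal P$-path with both endpoints on one side of $g$ misses the other side.*

(c) *If $g_1<g_2<g_3$ and $h_1<h_2<h_3$, then one of $g_1^-,g_3^+$ is disjoint from one of $h_1^-,h_3^+$.*

(d) *Suppose $g_1<\dots<g_n$ separates $x$ from $\{y,z\}$, and $h_1<\dots<h_k$ separates $\{x,y\}$ from $z$, where $n,k\ge4$. Then $g_{n-3}<h_4$.*

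*Proof.* Every point of $g^\pm$ is at distance more than $2Ar_g$ from every point of $B_g$.

(a) A $\mathcal P$-path from $x$ to $y$ meets $B_g$, so its parameter length $T$ satisfies $4Ar_g<T\le A\,d(x,y)+A$. This gives the first inequality. The second follows from $d(x,m_g)\le T+r_g$.

(b) Otherwise a subpath with both endpoints in $B_g$ visits the other side. Its parameter length exceeds $4Ar_g$, but is at most $2Ar_g+A$.

(c) Suppose all four intersections are nonempty. By symmetry assume $r_{g_2}\le r_{h_2}$. A $\mathcal P$-path from $g_1^-\cap h_3^+$ to $g_3^+\cap h_3^+$ meets $B_{g_2}$. By (b) it misses $h_3^-$, so it lies in $h_2^+$. Thus $B_{g_2}$ meets $h_2^+$, and likewise it meets $h_2^-$. By (a), $2r_{g_2}>3r_{h_2}$, a contradiction.

(d) We have $x\in g_{n-2}^-\cap h_1^-$, $y\in g_n^+\cap h_1^-$ and $z\in g_n^+\cap h_3^+$. So (c) gives $g_{n-2}^-\cap h_3^+=\emptyset$. This intersection contains the complement of $g_{n-3}^+\cup h_4^-$. ∎

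Call a metric $D$ on $X$ a *model* if it is hyperbolic and, for some $C_0$:

- **(M1)** $D\le C_0d+C_0$;
- **(M2)** $D(x,y)+D(y,z)\le D(x,z)+C_0$ whenever $y$ lies on a $\mathcal P$-path from $x$ to $z$.

These conditions make $\mathcal P$-paths unparametrised rough geodesics.

**Proposition 3.2.** *The function $\rho$ is a $15$-hyperbolic model with $\rho\le d+1$. It is invariant under isometries preserving $\mathcal P$, and its Gromov product satisfies*
$$N(x|yz)-7\le(y\cdot z)_x\le N(x|yz)+5.\tag{2}$$

*Proof.* Invariance is clear, and (1) gives the triangle inequality. By Lemma 3.1(a), $\rho\le1$ when $d\le3$. Subdividing a geodesic gives $\rho\le d+1$.

By (1) and Lemma 3.1(d),
$$-6\le \rho(x,z)-N(x|yz)-N(z|xy)\le2.$$
The lower bound is immediate if one of the two chains has length at most $3$. Applying this estimate to all three pairs among $x,y,z$ proves (2).

If $y$ lies on a $\mathcal P$-path from $x$ to $z$, then $N(y|xz)=0$ by Lemma 3.1(b). So (2) gives (M2) with constant $10$.

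Finally, let chains $(g_i)$ and $(h_i)$ of length $n\ge4$ separate $w$ from $\{x,y\}$ and from $\{y,z\}$, respectively. Apply Lemma 3.1(c) to their last three members. It shows that we cannot have both $z\in g_{n-2}^-$ and $x\in h_{n-2}^-$. Hence $z\in g_{n-3}^+$ or $x\in h_{n-3}^+$. Therefore
$$N(w|xz)\ge\min\{N(w|xy),N(w|yz)\}-3.$$
With (2), this is the four-point inequality with constant $15$. ∎

## 4. Recognising $\kappa$-Morse rays

From now on $\mathcal P$ is navigable. A *$\kappa$-chain* for a ray $b$ consists of times $0\le t_0<t_1<\cdots$, necks $g_1<g_2<\cdots$ and a constant $C$ such that, with $b_i=b(t_i)$ and $\kappa_i=\kappa(t_i)$,
$$\kappa_i\le t_{i+1}-t_i\le C\kappa_i,\qquad b_{i-1}\in g_i^-,\qquad b_{i+1}\in g_i^+.$$

**Proposition 4.1.** *Every $\kappa$-Morse ray has a $\kappa$-chain.*

*Proof.* Suppose the ray $b$ is a $q$-path. Let $J$ be the navigability constant for $n=5$, and set
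$$E=40qA^2,\qquad \varepsilon=\frac1{2EJ},\qquad W=\frac{3J}{\varepsilon}.$$
Let $M\ge1$ be a Morse constant of $b$ for $W$-paths. Choose
$$R>\max\{EJ,\ 12qJM/\varepsilon\},$$
and then $t_0$ such that $R\kappa(t)\le t$ for $t\ge t_0$. Define
$$\ell_i=R\kappa_i,\qquad t_{i+1}=t_i+\ell_i,\qquad r_i=\ell_i/E.$$
Put $B_i=B(b_i,r_i)$ and $B_i^*=B(b_i,3Ar_i)$. Since $t_{i+1}\le2t_i$, we have $\ell_i\le\ell_{i+1}\le2\ell_i$. Hence
$$d(b_i,b_{i+1})\ge\ell_i/(2q)\ge10A^2r_{i+1}.$$
So consecutive balls $B_i^*$ are disjoint. Also, a $\mathcal P$-path from a point of $B_i^*$ to $b_i$ has length at most $4A^2r_i$, so it misses $B_{i\pm1}^*$.

**Claim.** *No concatenation of five $\mathcal P$-paths from $b_{i-1}$ to $b_{i+1}$ misses $B_i$.*

Suppose one does, and write $\ell=\ell_i$. By navigability, some path of length at most $J\ell$ joins these points and misses $B'=B(b_i,2\varepsilon\ell)$.

Define the *cost* of a rectifiable path as its length outside $B'$ plus $W$ times its length inside $B'$. Take a path $\gamma$ from $b_{i-1}$ to $b_{i+1}$ whose cost is within $1$ of the infimum, parametrised by arclength. Comparing a subpath with a geodesic gives
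$$|s-t|\le W\,d(\gamma(s),\gamma(t))+1,$$
so $\gamma$ is a $W$-path. Its cost is at most $2J\ell$. Visiting $B(b_i,\varepsilon\ell)$ would cost at least $W\varepsilon\ell=3J\ell$, so $\gamma$ misses that ball.

Every $x\in\gamma$ has $|x|\le t_i+2J\ell\le3Jt_i$. Thus $\gamma$ lies within $\mu=3JM\kappa_i$ of $b$. By connectedness, some $x\in\gamma$ is within $\mu$ of both $b(s)$ and $b(s')$, where $s\le t_i\le s'$. Then $s'-s\le2q\mu+q$, so
$$\varepsilon R\kappa_i<d(x,b_i)\le4q\mu=12qJM\kappa_i.$$
This contradicts the choice of $R$ and proves the claim.

Let $g_i^\pm$ be the set of points outside $B_i^*$ that can be joined to $b_{i\pm1}$ by a concatenation of two $\mathcal P$-paths missing $B_i$. By the claim, these sets form a neck with ball $B_i$. Clearly $b_{i\pm1}\in g_i^\pm$.

Given $x\in X$, follow a $\mathcal P$-path from $x$ to $b_i$ until it first meets $B_i^*\cup B_{i+1}^*$. If the meeting point is in $B_i^*$, continue to $b_i$ by a second $\mathcal P$-path. Both paths miss $B_{i+1}^*$, so $x\in g_{i+1}^-$. Otherwise, continuing to $b_{i+1}$ shows that $x\in g_i^+$. Hence $g_i<g_{i+1}$. ∎

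We record three estimates valid for any $\kappa$-chain. Put $C_1=6AC$. Lemma 3.1(a), applied to $b_{i-1}$ and $b_{i+1}$, gives
$$B_{g_i}\subset B(b_i,C_1\kappa_i).\tag{3}$$
Consequently, if $x,y$ are on opposite sides of $g_i$, then
$$d(x,b_i)\le2A\,d(x,y)+C_1\kappa_i.\tag{4}$$

Now fix $H$. Let $j\le l$, $x\in B(b_j,H\kappa_j)$ and $y\in B(b_l,H\kappa_l)$. Let $S$ be the set of $i$ with $j<i<l$, $x\in g_i^-$ and $y\in g_i^+$. Then
$$C\sum_{i\in S}\kappa_i\ge t_l-t_j-O(\kappa_l),\tag{5}$$
where the implied constant depends only on $H$, the ray and its chain.

To see this, let $j<i<l$, so that $b_j\in g_i^-$ and $b_l\in g_i^+$. If $x\in g_i^+$, then (4) applied to $b_j,x$ gives $t_i-t_j=O(\kappa_l)$. Similarly, $y\in g_i^-$ implies $t_l-t_i=O(\kappa_l)$. At most two further indices lie outside $S$, namely those for which $x$ or $y$ is on neither side. So the intervals $[t_i,t_{i+1}]$ with $i\in S$ cover all but length $O(\kappa_l)$ of $[t_j,t_l]$. This proves (5).

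**Proposition 4.2.** *A ray with a $\kappa$-chain has a $\kappa$-persistent shadow in $\rho$ and is $\kappa$-Morse.*

*Proof.* Let $t_0\le s\le t$, with $s\in[t_j,t_{j+1})$ and $t\in[t_l,t_{l+1})$. Apply (5) to $b(s),b(t)$ with $H=C$:
$$\rho(b(s),b(t))\ge|S|\ge\frac{t_l-t_j}{C\kappa_l}-O(1)\ge\frac{t-s}{C\kappa(t)}-O(1).$$
Allowing times below $t_0$ only changes the constant.

For the Morse property, fix $Q$ and put
$$H=\max\{t_0,\ C_1+4ACQ\},\qquad U=\bigcup_{i\ge0}B(b_i,H\kappa_i).$$
Then $U$ contains $b$. The union is locally finite, so $U$ is closed.

Let $\gamma$ be a $Q$-path with endpoints on $b$, and let $(u,v)$ be a component of $\gamma^{-1}(X\setminus U)$. After reversing $\gamma$ if necessary, $x=\gamma(u)\in B(b_j,H\kappa_j)$ and $y=\gamma(v)\in B(b_l,H\kappa_l)$ with $j\le l$. Hence
$$v-u\le Q(t_l-t_j)+O(\kappa_l).\tag{6}$$

Take $S$ as in (5). For $i\in S$ define
$$u_i=\sup\{\tau\in[u,v]:\gamma(\tau)\in g_i^-\},\qquad v_i=\inf\{\tau\in[u_i,v]:\gamma(\tau)\in g_i^+\}.$$
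All of $\gamma[u,v]$ is at distance at least $H\kappa_i$ from $b_i$. So (4) and continuity give
$$v_i-u_i\ge\frac{H-C_1}{2A}\kappa_i\ge2QC\kappa_i.$$
On $(u_i,v_i)$ the path is on neither side of $g_i$, so these intervals are pairwise disjoint. By (5),
$$v-u\ge2Q(t_l-t_j)-O(\kappa_l).$$
Comparing with (6) gives $t_l-t_j=O(\kappa_l)$, and then $v-u=O(\kappa_l)$.

Thus $\gamma\subset\bigcup_iB(b_i,H'\kappa_i)$, with $H'$ independent of the $Q$-path $\gamma$. For large $i$, points of the $i$th ball have norm comparable to $t_i$. So this union lies in some $\mathcal N_\kappa(b,M)$. ∎

**Proposition 4.3.** *A $\mathcal P$-ray with a $\kappa$-persistent shadow in $\rho$ has a $\kappa$-chain.*

*Proof.* Put $t_{i+1}=t_i+R\kappa(t_i)$, with $t_0$ so large that $t_{i+1}\le2t_i$ for all $i$. If $C$ is the persistence constant, then
$$N(b_i|b_{i+1})\ge R/(2C)-C-1.$$
Choose $R\ge1$ so that this is at least $9$.

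Take a chain of nine necks separating $b_i$ from $b_{i+1}$, and discard its first and last members. By Lemma 3.1(b), the remaining seven separate $b[0,t_i]$ from $b[t_{i+1},\infty)$. Let $g_i$ be the middle one. Lemma 3.1(d), applied to $b_i,b_{i+1},b_{i+2}$, gives $g_i<g_{i+1}$. ∎

Propositions 4.1–4.3 prove Theorem A(1).

## 5. Boundary maps

Fix a $\kappa$-chain for each $\kappa$-Morse ray $b$. Applying (4) to $o,b_0$ shows that $o\notin g_i^+$ for large $i$. After discarding finitely many necks, we may therefore assume $o\in g_1^-$. We need two observations.

**(O1)** *For fixed $i$ and $M$, every $x\in\mathcal N_\kappa(b,M)$ of sufficiently large norm lies in $g_i^+$.*

Indeed, $d(x,b_j)=o(|x|)$ for some $j>i+1$. If $x\notin g_i^+$, then $x$ and $b_j$ are on opposite sides of $g_{i+1}$. Then (4) gives $d(x,b_{i+1})=o(|x|)$, which is impossible for large $|x|$.

**(O2)** *If a $\mathcal P$-path from $o$ to $y$ passes within distance $1$ of a point of $g_{i+2}^+$, then $y\in g_i^+$.*

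By Lemma 3.1(a), the path contains a point outside $g_{i+2}^-$, hence in $g_{i+1}^+$. By Lemma 3.1(b), $y\notin g_{i+1}^-$.

Let $D$ be a model, with Gromov products based at $o$. Say that $D$ *sees* $b$ if
$$\inf\{(x\cdot y)_o:x,y\in g_i^+\}\longrightarrow\infty\qquad(i\to\infty).$$

**Proposition 5.1.** *Suppose $D$ sees a representative of every point of $\partial_\kappa X$. Then taking limits of rays defines an injection $\partial_\kappa X\to\partial(X,D)$, equivariant under isometries of $X$ that preserve $D$. If $X$ is proper, it is continuous for the sublinearly Morse topology.*

*If $X$ is CAT(0) and $\mathcal P$ consists of its geodesics, the limit map is a cone-topology embedding on the set of all sublinearly Morse geodesic rays seen by $D$.*

*Proof.* **Limits.** If $D$ sees $b$, then $(b_i)$ converges to some $\xi_b\in\partial(X,D)$. So does every sequence that is eventually in each $g_i^+$. By (O1), this includes every sequence tending to infinity along a ray that $\kappa$-fellow travels $b$. The map is therefore well defined. It is equivariant because, by (M1), bounded perturbations do not change limits.

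The definition of seeing also gives:

**(N1)** For every neighbourhood $V$ of $\xi_b$ there is $i$ such that all boundary limits of sequences in $g_i^+$ lie in $V$.

If $x\notin g_i^+$ and $k\ge i+2$, a $\mathcal P$-path from $x$ to $b_k$ meets $B_{g_{i+1}}$, say at $z$. By (M2), $(x\cdot b_k)_o\le D(o,z)+C_0$. By (M1), this is bounded independently of $x$ and $k$. Hyperbolicity now gives:

**(N2)** For every $i$ there is a neighbourhood $V$ of $\xi_b$ such that every sequence in $X$ converging to a point of $V$ is eventually in $g_i^+$.

**Injectivity.** Suppose $a,b$ are $\kappa$-Morse rays seen by $D$, with $\xi_a=\xi_b$. All $\mathcal P$-paths from $o$ to points of $a$ lie in one set $\mathcal N_\kappa(a,M)$. By (N2), for every $i$ one of them meets $B_{g_i}$. By (3), $d(b_i,a)=O(\kappa_i)$. So $b$ lies in some $\mathcal N_\kappa(a,M')$. By symmetry, $a$ and $b$ $\kappa$-fellow travel.

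**Continuity.** Let $X$ be proper. We use three facts from [QRT, §§3–4].

- Every class has a geodesic representative $a$.
- Every ray contained in some $\mathcal N_\kappa(a,M)$ represents that same class.
- Given $b$, there is $M$ such that for each large $r$ the class $[b]$ has a neighbourhood $U_r$ with the following property. Every $A$-path ray representing a point of $U_r$ stays in $\mathcal N_\kappa(b,M)$ until it first reaches norm $r$.

The last fact is part of the definition of the topology.

Given $V$, take $i$ as in (N1). By (O1), choose $r$ so that all points of $\mathcal N_\kappa(b,M)$ of norm $r$ lie in $g_{i+2}^+$. Let $[a]\in U_r$, with $a$ geodesic, and take $\mathcal P$-paths $p_n$ from $o$ to $a(n)$. They lie in a fixed $\mathcal N_\kappa(a,M_a)$. By Arzelà–Ascoli, a subsequence converges to an $A$-path ray representing $[a]$. This ray meets $g_{i+2}^+$. By (O2), $a(n)\in g_i^+$ for infinitely many $n$. Hence $\xi_a\in V$.

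**The cone topology.** Let $a,b$ be sublinearly Morse geodesic rays seen by $D$, possibly for different functions $\kappa$. If $d(a(t_{i+3}),b_{i+3})<1$, then $a$ is eventually in $g_i^+$ by (O2). With (N1), this gives continuity at $b$.

Conversely, if $\xi_a$ lies in the neighbourhood given by (N2), then $a$ meets $B_{g_i}$. So $d(a(t_i),b(t_i))\le2C_1\kappa_i$. Convexity of the CAT(0) metric gives
$$d(a(T),b(T))\le2C_1T\kappa_i/t_i\qquad(T\le t_i).$$
For fixed $T$ the right side tends to $0$ as $i\to\infty$. Thus the inverse is continuous. ∎

**Proof of Theorem A(2)–(4).** If $x,y\in g_i^+$, then $N(o|xy)\ge i$. By (2), $\rho$ sees every sublinearly Morse ray, so Proposition 5.1 applies. The limit of a ray does not depend on $\kappa$. Injectivity on the union follows by comparing a $\kappa$-Morse ray and a $\kappa'$-Morse ray inside $\partial_{\kappa+\kappa'}X$. ∎

## 6. The curtain model: sufficiency

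Let $X$ be a proper CAT(0) space and $\mathcal P$ its geodesics. We recall the definitions of [PSZ].

A *curtain* dual to a geodesic $\alpha$ is a set $h=\pi_\alpha^{-1}(P)$, where $\pi_\alpha$ is closest-point projection and the *pole* $P$ is a closed unit segment in the interior of $\alpha$. Its complement consists of two open half-spaces $h^\pm$. The sets $h,h^-,h^+$ are path-connected.

A *chain* of curtains is a sequence of disjoint curtains, each separating its neighbours. Two disjoint curtains are *$L$-separated* if every chain whose members meet both has at most $L$ members. An *$L$-chain* is a chain of pairwise $L$-separated curtains.

Let $N_L(S|T)$ be the largest size of an $L$-chain separating $S$ from $T$. Put $d_L(x,y)=1+N_L(x|y)$ for $x\ne y$, and $D_\lambda=\sum_{L\ge1}\lambda_Ld_L$. Inequality (1) holds for $N_L$. We use the following facts.

- **(C1)** $N_L(x|y)\le d(x,y)$ [PSZ, Remark 2.16].
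- **(C2)** $N_L(y|xz)\le1+L/2$ for $y\in[x,z]$ [PSZ, Corollary 3.2].
- **(C3)** Let $h_1,\dots,h_n$ and $k_1,\dots,k_m$ be $L$-chains, with $n>1$ and $m>L+1$. If $k_1^-$ meets every $h_j$ and $h_n^+$ meets every $k_j$, then $h_1,\dots,h_{n-1},k_{L+2},\dots,k_m$ is an $L$-chain [PSZ, Lemma 2.13].

Since [PSZ] assumes a second moment for the weights, we check that a first moment suffices.

**Lemma 6.1.** *$D_\lambda$ is a model.*

*Proof.* By (C3) and connectedness of half-spaces,
$$N_L(x|yz)+N_L(xy|z)\le N_L(x|z)+L+2.$$
As in Proposition 3.2, it follows that the Gromov product $(y\cdot z)_x$ of $D_\lambda$ differs from $\sum_L\lambda_LN_L(x|yz)$ by $O(\sum L\lambda_L)$. So (C1) gives (M1), and (C2) gives (M2).

Fix $w,x,y,z$. By connectedness, every curtain separating $\{w,z\}$ from $\{x,y\}$ meets every curtain separating $\{w,x\}$ from $\{y,z\}$.

Let $L_0$ be the least $L$ for which $N_L(wz|xy)$ or $N_L(wx|yz)$ is at least $2$. By symmetry, suppose it is the former. Then $N_L(wx|yz)$ is at most $1$ for $L<L_0$, and at most $L_0$ for $L\ge L_0$. So it is at most $L$ for every $L$. This also holds if no $L_0$ exists. By (1),
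$$N_L(w|yz)\le N_L(w|xz)+L+1\qquad\text{for all }L.$$
Summing with weights gives the four-point condition. ∎

**Proof of Theorem B, (1)⇒(2).** Let $b$ be a $\kappa$-Morse geodesic ray. By [V, Theorems C and 3.2], there are $c\ge1$ and a chain of curtains $h_n$ dual to $b$ at times $s_n$ such that
$$s_{n+1}-s_n\le c\kappa(s_{n+1})$$
and $h_n,h_{n+1}$ are $c\kappa(s_{n+1})$-separated. The curtains with $c\kappa(s_n)\le L$ form an $L$-chain. By Fatou's lemma,
$$\liminf_{t\to\infty}D_\lambda(o,b(t))\ge\sum_L\lambda_L\,\#\{n:c\kappa(s_n)\le L\}=\sum_n\Lambda(c\kappa(s_n)).$$
For large $n$ we have $\kappa(s_{n+1})\le2\kappa(s_n)$, so monotonicity gives
$$\int_{s_n}^{s_{n+1}}\frac{\Lambda(c\kappa(t))}{\kappa(t)}\,dt\le2c\,\Lambda(c\kappa(s_n)).$$
Thus the sum diverges, and $b$ is unbounded in $D_\lambda$.

Now take a $\kappa$-chain of necks for $b$, and fix $T$. By (3) and convexity, once $i$ is large, $[o,x]$ passes within $1$ of $b(T)$ for every $x\in g_i^+$. By (M1) and (M2),
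$$(x\cdot y)_o\ge D_\lambda(o,b(T))-O(1)\qquad(x,y\in g_i^+),$$
with a constant independent of $T$. So $D_\lambda$ sees $b$, and Proposition 5.1 applies. ∎

The implication (2)⇒(3) is immediate. It remains to construct $Z$ and prove (3)⇒(1).

## 7. The curtain model: a cocompact example

### 7.1 An arithmetic lemma

Let $\mathcal O=\mathbb Z[\mathbf i]\oplus\mathbb Z[\mathbf i]\mathbf j$ be the ring of Hamilton quaternions with integer coordinates. For $p=3,5$ we have $\mathcal O\otimes\mathbb Z_p\cong M_2(\mathbb Z_p)$, with the norm corresponding to the determinant. Let $T_p$ be the Bruhat–Tits tree of $\mathrm{PGL}_2(\mathbb Q_p)$, with standard vertex $v_p$, and let $\nu_p$ be the $p$-adic valuation. We use these standard facts (see [Vi, Chapters II and IV]).

- The group $\Gamma=\mathcal O[1/15]^\times/\mathbb Z[1/15]^\times$ acts properly and cocompactly on $Y=T_3\times T_5$.
- A nonsingular matrix $\gamma\in M_2(\mathbb Z_p)$ that is not divisible by $p$ moves $v_p$ a distance $\nu_p(\det\gamma)$.
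- A matrix congruent to a unit scalar modulo $p^w$ fixes $B(v_p,w)$ pointwise.

Embed $\mathbb Z[\mathbf i]$ in $\mathbb Z_5$, and use the splitting
$$z+u\mathbf j\longmapsto\begin{pmatrix}z&u\\-\bar u&\bar z\end{pmatrix}.$$
Let $\Omega\subset T_5$ be the line with ends $0$ and $\infty$, parametrised with $\Omega(0)=v_5$. The element $\omega=1+2\mathbf i$ fixes $v_3$ and translates $\Omega$ by $1$.

**Lemma 7.1.** *For each integer $w\ge1$ there is $\gamma\in\Gamma$ fixing $B(v_5,w)$ pointwise such that $e=d(v_3,\gamma v_3)$ satisfies*
$$2w\le\operatorname{length}(\Omega\cap\gamma\Omega)\le e\le12w.$$

*Proof.* By Jacobi's four-square theorem, $\mathcal O$ has more than $3^{6w}>5^{4w}$ elements of norm $3^{6w}$. So two distinct ones, $x$ and $y$, are congruent modulo $5^w$. The product $\bar xy$ has norm $3^{12w}$ and is congruent to $3^{6w}$ modulo $5^w$.

This product is not in $\mathbb Z[\mathbf i]$. Indeed, the only Gaussian integers of that norm are $\mathbf i^k3^{6w}$. The congruence would then force $\bar xy=3^{6w}=\bar xx$.

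Divide $\bar xy$ by the largest possible power of $3$, obtaining $\gamma=z+u\mathbf j$ with $u\ne0$. Its norm is $3^e$, where $e=d(v_3,\gamma v_3)\le12w$. It is still congruent to a unit scalar modulo $5^w$. So it fixes $B(v_5,w)$, and the overlap has length at least $2w$.

The line $\gamma\Omega$ passes through $v_5$ and has ends $u/\bar z$ and $-z/\bar u$. Since $z,\bar z$ are $5$-adic units, its overlap with $\Omega$ has length $\nu_5(u)+\nu_5(\bar u)=\nu_5(u\bar u)$. This is at most $e$, because $0<u\bar u\le3^e$. ∎

### 7.2 The complex and the ray

Let $G=\Gamma*_{\langle\omega\rangle}\Gamma$, and put $\widehat\Omega=\{v_3\}\times\Omega\subset Y$. Let $Z$ be the associated tree of spaces. Its vertex spaces are copies of $Y$. For each coset $\gamma\langle\omega\rangle$, a strip $[0,1]\times\mathbb R$ is attached along $\gamma\widehat\Omega$ and leads to a neighbouring copy. By equivariant gluing [BH, II.11.18], $Z$ is a locally finite CAT(0) square complex on which $G$ acts properly and cocompactly. It depends on neither $\lambda$ nor $\kappa$.

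Suppose the integral in Theorem B(1) converges for some $c\ge1$. Then $\kappa$ is unbounded. Define
$$s_0=0,\qquad s_{n+1}=s_n+\kappa(s_n),\qquad w_n=\lceil c\kappa(s_n)\rceil.$$
For large $n$, the integral over $[s_n,s_{n+1}]$ is at least $\frac12\Lambda(w_{n+1})$. Hence
$$\sum_n\Lambda(w_n)<\infty.\tag{7}$$

Let $\gamma_n,e_n$ be given by Lemma 7.1 for $w=w_n$. Construct a path $b$ through successive copies $Y_0,Y_1,\dots$ of $Y$ as follows.

In $Y_n$, start at $(v_3,v_5)$ and follow the segment $I_n=[v_3,\gamma_nv_3]\times\{v_5\}$. Then cross, along a unit edge, the strip attached to $\gamma_n\widehat\Omega$. Identify the next copy $Y_{n+1}$ with $Y$ so that this strip is attached along $\widehat\Omega$ and we arrive at $(v_3,v_5)$. This is possible because $\langle\omega\rangle$ is transitive on the vertices of $\widehat\Omega$.

Take $o=b(0)$. The path enters $Y_n$ at time $\tau_n$, where $\tau_0=0$ and $\tau_{n+1}=\tau_n+e_n+1$.

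**Flat half-strips.** Fix $n$ and a positive integer $w\le w_n$. For $k\ge n$, the element $\gamma_k$ fixes $\Omega[-w,w]$. So the rectangles $[v_3,\gamma_kv_3]\times\Omega[-w,w]\subset Y_k$, together with the connecting rectangles in the strips, form a subcomplex isomorphic to
$$[\tau_n,\infty)\times[-w,w].\tag{8}$$
Its central line is $b[\tau_n,\infty)$. Links in $Z$ have no triangles, so the links of this subcomplex are full. It is therefore locally convex, and hence convex. In particular, $b$ is a geodesic ray.

**The ray is $\kappa$-Morse.** Since $e_n\ge\kappa(s_n)$, we have $\tau_n\ge s_n$. Hence $e_n\le24c\,\kappa(\tau_n)$.

The midlines of the successive strips are disjoint hyperplanes $H_n$, crossed by $b$ at times $\tau_n-\frac12$. A hyperplane crossing both $H_n$ and $H_{n+1}$ crosses $\widehat\Omega$ and $\gamma_n\widehat\Omega$ in the convex subcomplex $Y_n$. It therefore corresponds to an edge of $\Omega\cap\gamma_n\Omega$, and there are at most $e_n$ of these.

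Thus both the time between consecutive $H_n$ and the number of hyperplanes crossing both are $O(\kappa(\tau_n))$. In a locally finite CAT(0) cube complex, these two conditions imply that $b$ is $\kappa$-contracting [MQZ, Theorem B]. Equivalently, $b$ is $\kappa$-Morse [QR, Theorem 3.8].

### 7.3 The ray is bounded in the curtain model

We bound all $L$-chains, including those not dual to $b$. Put $n(L)=\#\{n:w_n\le L\}$, so that $w_{n(L)}\ge L+1$.

**Step 1: $N_L(o|b(t))\le3n$ for $t\le\tau_n$.**

Take an $L$-chain separating $o$ from $b(t)$. For each member $h$, dual to a geodesic $\alpha$, continuity gives a point $x_h\in b[0,t]$ projecting to the midpoint of the pole. Then $B(x_h,\frac12)\subset h$. So each unit edge crossing a strip contains at most one point $x_h$. It suffices to show that each $I_k$ contains at most two.

The segment $I_k$ lies in a flat plane $F\subset Y_k$. We claim that if $x_h\in F$, then $h$ contains a geodesic half-line in $F$.

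Choose $x\in F\cap B(x_h,\frac12)$ not on $\alpha$. The space of directions of $Z$ at $x$ is a CAT(1) graph, so its open balls of radius $\pi$ contain no circle. Hence some direction in $F$ makes angle $\pi$ with $[x,\pi_\alpha(x)]$. Extend $[\pi_\alpha(x),x]$ by the half-line in $F$ with that direction. The extension is geodesic and makes angles at least $\pi/2$ with $\alpha$. All its points therefore project to $\pi_\alpha(x)$, which proves the claim.

Among three half-lines in a plane, two do not point in opposite directions. These two project onto half-lines towards the same end of some line in $F$. An infinite chain of curtains dual to that line meets both. So three points $x_h$ in $F$ would contradict $L$-separation.

**Step 2: $N_L(b(\tau_{n(L)})|b(t))\le4L+9$ for $t\ge\tau_{n(L)}$.**

By (8), this segment of $b$ is the central line of a convex flat rectangle of height $2L+2$. Take an $L$-chain separating the endpoints of the segment.

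If $k$ members meet one vertical side of the rectangle, then $k-2$ of them separate two points of that side. By (C1), $k\le2L+4$.

A member meeting neither vertical side separates the two sides, so it meets every horizontal segment joining them. It therefore meets all members of a fixed chain of $L+1$ curtains dual to a vertical side. By $L$-separation there is at most one such member. The total is at most $2(2L+4)+1$.

**Conclusion.** The two steps and the triangle inequality give, for every $t$,
$$d_L(o,b(t))\le3n(L)+4L+11.$$
Using (7),
$$\sup_tD_\lambda(o,b(t))\le3\sum_n\Lambda(w_n)+\sum_L(4L+11)\lambda_L<\infty.$$
So $b$ is a $\kappa$-Morse geodesic ray of $Z$ that is bounded in the curtain model. This proves (3)⇒(1) and completes the proof of Theorem B. ∎
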